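\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{eple}[theorem]{Example}

\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CF}{{\cal F}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\fo}{{}^{\omega}\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short construction of a non-meager P$^+$-filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laflamme's theorem that there is, in ZFC, a
non-meager P$^+$-filter generated by $\gb$ sets. One chain of interval
partitions yields two filters, one from the even intervals and one from
the odd intervals. Both are P$^+$-filters, and they cannot both be meager.
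\end{abstract}

\section{Introduction}

Laflamme introduced P$^+$-filters in \cite{laf} and proved that a
non-meager one exists. His proof \cite[Example 3.5]{laf} follows Simon's
construction of a non-meager filter with $\gb$ generators, and it treats
two unrelated filters. For $\gb<\gd$ the generators record where the
members of an unbounded chain fall below a fixed function. For $\gb=\gd$
they are unions of alternate intervals taken from a scale, and the P$^+$
property is obtained from a recursion over auxiliary filters followed by
a further diagonalization.

Later proofs go through the Menger covering property, which implies P$^+$.
Repov\v{s}, Zdomskyy and Zhang \cite{rzz} start from the theorem of Chaber
and Pol \cite{cp} that some non-Hurewicz set of reals is Menger in all
finite powers, and turn such a set into a filter. For $\gb=\gd$,
Hern\'andez-Guti\'errez and Szeptycki \cite{hs} build a filter directly,
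and refer for its Menger property to an argument on finite powers in
\cite{bt}.

The proof below uses one construction and one elementary lemma. By keeping
both the even and the odd intervals, we obtain non-meagerness from
unboundedness alone, so no separate filter is needed for $\gb<\gd$. By
following the intervals that a set contains, rather than those it meets,
we can read the required pseudo-intersection off a single function. This
removes the auxiliary filters and the further diagonalization, and no
covering properties are involved. We still compare $\gb$ with $\gd$, but
the case $\gb<\gd$ now takes one sentence.

Several ingredients are borrowed. Alternate intervals and closing off along
a scale occur in \cite{laf}. Cutting a sequence of sets by an undominated
function is Ketonen's method \cite{ket}, also used in
\cite[Lemma 3.6]{laf}. The separate treatment of small and large indices is
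familiar from \cite{bt,cp}.

We now fix the terminology. Filters are on $\omega$ and contain the
cofinite sets; a filter is proper if all its members are infinite.
Topological terms refer to the Cantor topology on ${\cal P}(\omega)$. We
write $A\sub^* B$ when $A\sm B$ is finite, and $\CF^+$ for the family of
sets having infinite intersection with every member of $\CF$. A proper
filter $\CF$ is a {\em P$^+$-filter} if for every $\sub^*$-decreasing
sequence $\langle Y_n:n\in\omega\rangle$ in $\CF^+$, some $Y\in\CF^+$
satisfies $Y\sub^* Y_n$ for all $n$. Our only tool for meagerness is the
usual one.

\begin{prop}\label{tal}
(Talagrand \cite[Th\'eor\`eme 21]{tal}) A proper filter is meager if and
only if there are $m_0<m_1<\cdots$ such that each of its members meets
$[m_k,m_{k+1})$ for all but finitely many $k$.
\end{prop}

For $f,g\in\fo$, $f\leq^* g$ means that $f(n)\leq g(n)$ for all but
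finitely many $n$. The least size of a $\leq^*$-unbounded family is $\gb$,
and the least size of a dominating, that is $\leq^*$-cofinal, family is
$\gd$. Recall that $\gb$ is regular and uncountable and that $\gb\leq\gd$
\cite[Theorem 2.4]{blass}.

\section{Thick sets}

Call $f\in\fo$ {\em expanding} if it is strictly increasing and $f(0)>0$.
Then $f(n)>n$ for all $n$. Every function lies below an expanding one.
We write $f^k$ for the $k$-th iterate of $f$.

\begin{defn}
Let $f$ be expanding.
\begin{enumerate}
\item A set $W\sub\omega$ is {\em $f$-thick} if $[n,f(n))\sub W$ for
infinitely many $n$.
\item The {\em blocks} of $f$ are the intervals
$I_k=[f^k(0),f^{k+1}(0))$, which partition $\omega$. The union of the $I_k$
with $k$ even is $E_0(f)$, and its complement is $E_1(f)$.
\end{enumerate}
\end{defn}

An $f$-thick set is infinite, and if $f\leq^* g$ then every $g$-thick set
is $f$-thick. Applying Proposition \ref{tal} with $g(n)=m_{n+1}$, so that
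$[m_n,m_{n+1})\sub[n,g(n))$, we see that for a meager proper filter $\CF$
there is an expanding $g$ such that
\begin{equation}\label{meager}
\mbox{no member of $\CF$ has a $g$-thick complement.}
\end{equation}

\begin{lem}\label{blocks}
Let $f$ and $g$ be expanding.
\begin{enumerate}
\item If $W$ is $f^3$-thick, then $W\cap E_0(f)$ and $W\cap E_1(f)$ are both
$f$-thick.
\item If $f\not\leq^* g^2$, then $E_0(f)$ or $E_1(f)$ is $g$-thick.
\end{enumerate}
\end{lem}

\proof If $n\in I_k$, then $f^k(0)\leq n<f^{k+1}(0)$, and so
\[ I_{k+1}\cup I_{k+2}\sub[n,f^3(n)) \qquad\mbox{and}\qquad
   [n,f(n))\sub I_k\cup I_{k+1}. \]

\noindent{\bf 1:} By the first inclusion, $W$ contains infinitely many
blocks of each parity. Every block has the form $[m,f(m))$.

\noindent{\bf 2:} For infinitely many $n$, the adjacent intervals
$[n,g(n))$ and $[g(n),g^2(n))$ both lie in $[n,f(n))$. By the second
inclusion, one of the two lies within a single block. Thus infinitely many
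intervals $[m,g(m))$ are contained in $E_0(f)$ or in $E_1(f)$. \qed

\section{Examples}

We first prove Laflamme's theorem.

\begin{eple}\label{main}
A non-meager P$^+$-filter generated by $\gb$ sets.
\end{eple}

Fix an unbounded family $\{g_\alpha:\alpha<\gb\}$, taking it dominating if
$\gb=\gd$. Since fewer than $\gb$ functions are always bounded, we can
recursively choose expanding functions $f_\alpha$, for $\alpha<\gb$, with
\[ g_\alpha\leq^* f_\alpha \qquad\mbox{and}\qquad
   f_\beta^3\leq^* f_\alpha \ \mbox{ for all }\beta<\alpha. \]
In particular the $f_\alpha$ are $\leq^*$-increasing. For $i=0,1$, let
$\CF_i$ be the filter generated by $\{E_i(f_\alpha):\alpha<\gb\}$. We show
that both are P$^+$-filters and that one of them is non-meager.

The letter $s$ will range over the finite subsets of $\gb$. With $i$ fixed,
put $X_s=\bigcap_{\alpha\in s}E_i(f_\alpha)$, where $X_\emptyset=\omega$.
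Thus $X\in\CF_i$ exactly when $X_s\sub^* X$ for some $s$.

\medskip
\noindent{\bf Claim 1:} If $\delta<\gb$ and $s\cap\delta=\emptyset$, then
$X_s$ is $f_\delta$-thick. In particular, $\CF_i$ is proper.

\smallskip
\proof We use induction on $|s|$, the empty set being trivial. Let
$\alpha=\min s$. By the induction hypothesis $X_{s\sm\{\alpha\}}$ is
$f_{\alpha+1}$-thick, and hence $f_\alpha^3$-thick. By Lemma
\ref{blocks}(1), $X_s$ is $f_\alpha$-thick, and hence $f_\delta$-thick.
\qed

\noindent{\bf Claim 2:} $\CF_0$ and $\CF_1$ are not both meager.

\smallskip
\proof Otherwise, by taking a maximum, we get one expanding $g$ satisfying
(\ref{meager}) for both filters. Choose $\alpha$ with
$f_\alpha\not\leq^* g^2$. By Lemma \ref{blocks}(2), some $E_j(f_\alpha)$ is
$g$-thick. But this set is the complement of a member of $\CF_{1-j}$. \qed

\noindent{\bf Claim 3:} $\CF_i$ is a P$^+$-filter.

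\smallskip
\proof Let $\langle Y_n:n\in\omega\rangle$ be $\sub^*$-decreasing in
$\CF_i^+$. After finite changes we may assume that it is $\sub$-decreasing.
For every $h\in\fo$, the set
\[ Y=\bigcup_n \big(Y_n\cap[n,h(n))\big) \]
is almost contained in each $Y_n$. It belongs to $\CF_i^+$ provided that,
for every $s$,
\begin{equation}\label{goal}
Y_n\cap X_s\cap[n,h(n))\neq\emptyset\quad\mbox{for infinitely many }n.
\end{equation}
To find such an $h$, choose for each $s$ a function $h_s$ such that
$Y_n\cap X_s$ meets $[n,h_s(n))$ for all $n$.

If $\gb<\gd$, the $h_s$ are too few to dominate, and any $h$ with
$h\not\leq^* h_s$ for all $s$ satisfies (\ref{goal}).

If $\gb=\gd$, each $h_s$ is dominated by some $f_{\varphi(s)}$. As $\gb$ is
regular and uncountable, closing off under $\varphi$ in $\omega$ steps gives
$\delta<\gb$ such that $\varphi(s)<\delta$ for all $s\sub\delta$. Let
$h=f_\delta$, and consider any $s$. Since $h_{s\cap\delta}\leq^* h$, the
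interval $[n,h(n))$ meets $Y_n\cap X_{s\cap\delta}$ for all but finitely
many $n$. By Claim 1, it is contained in $X_{s\sm\delta}$ for infinitely
many $n$. As $X_s=X_{s\cap\delta}\cap X_{s\sm\delta}$, this gives
(\ref{goal}). \qed

This completes the proof of the theorem. The same filters also have the
stronger property obtained in \cite{rzz}. Recall that a space is {\em
Menger} if from each of countably many open covers one can select finitely
many sets so that the selected sets together form a cover.

\begin{eple}
A non-meager Menger filter generated by $\gb$ sets.
\end{eple}

We check that each $\CF_i$ is Menger. By passing to countable subcovers and
finite unions, we may write the $n$-th cover as
$U_{n,0}\sub U_{n,1}\sub\cdots$, with each $U_{n,m}$ open in
${\cal P}(\omega)$. The compact sets
\[ K(s,n,m)=\{X\sub\omega: X_s\cap[n,m)\sub X\} \]
decrease with $m$, and their intersection over $m$ lies in $\CF_i$. Hence
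there is a number $h_s(n)$ such that $K(s,n,m)\sub U_{n,m}$ for all
$m\geq h_s(n)$.

Obtain $h$ from these functions $h_s$ as in Claim 3. Then for every $s$ we
have $K(s,n,h(n))\sub U_{n,h(n)}$ for infinitely many $n$. This is
immediate if $\gb<\gd$. If $\gb=\gd$, it holds because
$h_{s\cap\delta}\leq^* h$ and $K(s,n,h(n))=K(s\cap\delta,n,h(n))$ whenever
$[n,h(n))\sub X_{s\sm\delta}$. Finally, if $X_s\sub^* X$, then
$X\in K(s,n,h(n))$ for all large $n$. So the sets $U_{n,h(n)}$ cover
$\CF_i$. \qed

\section{Conclusion}

The number of generators cannot be lowered, since a proper filter generated
by fewer than $\gb$ sets is meager \cite[Theorem 9.10]{blass}. In the other
direction, our filters answer the following question of \cite{hs} only when
$\gb=\gd$, a case already settled there.

\medskip
\noindent{\bf Question 1:} Is there, in ZFC, a Menger filter of character
$\gd$ which is not Hurewicz?

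\medskip
The construction also leaves untouched the classical problem in the
background of \cite{laf}; see \cite{med} for a recent account.

\medskip
\noindent{\bf Question 2:} Is there, in ZFC, a non-meager P-filter?

\begin{thebibliography}{99}

\bibitem{bt} T. Bartoszy\'nski and B. Tsaban, Hereditary topological
diagonalizations and the Menger--Hurewicz conjectures, {\em Proc. Amer.
Math. Soc.} 134 (2006), 605--615.

\bibitem{blass} A. Blass, Combinatorial cardinal characteristics of the
continuum, in {\em Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{cp} J. Chaber and R. Pol, A remark on Fremlin--Miller theorem
concerning the Menger property and Michael concentrated sets, note of 2002,
arXiv:2305.10797.

\bibitem{hs} R. Hern\'andez-Guti\'errez and P. J. Szeptycki, Some
observations on filters with properties defined by open covers, {\em
Comment. Math. Univ. Carolin.} 56 (2015), 355--364.

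\bibitem{ket} J. Ketonen, On the existence of P-points in the
Stone--\v{C}ech compactification of integers, {\em Fund. Math.} 92 (1976),
91--94.

\bibitem{laf} C. Laflamme, Strong meager properties for filters, {\em Fund.
Math.} 146 (1995), 283--293; arXiv:math/9312204.

\bibitem{med} A. Medini, Non-meager P-filters, Miller-measurability, and a
question of Hru\v{s}\'ak, arXiv:2601.17780.

\bibitem{rzz} D. Repov\v{s}, L. Zdomskyy and S. Zhang, Countable dense
homogeneous filters and the Menger covering property, {\em Fund. Math.} 224
(2014), 233--240; arXiv:1406.0692.

\bibitem{tal} M. Talagrand, Compacts de fonctions mesurables et filtres non
mesurables, {\em Studia Math.} 67 (1980), 13--43.

\end{thebibliography}

\end{document}
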